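\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theoreme}{Theorem}[section]
\newtheorem{proposition}[theoreme]{Proposition}
\newtheorem{definition}[theoreme]{Definition}
\newtheorem{lemme}[theoreme]{Lemma}
\theoremstyle{remark}
\newtheorem*{exemple}{Example}

\newcommand{\debutDemo}{\noindent\textit{Proof: }}
\newcommand{\finDemo}{\hfill$\Box$\medskip}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\So}{\Sigma_g^{\mathrm{o}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\title{\bf Uniform asymptotic faithfulness of non-semisimple quantum representations of mapping class groups}
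\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-3em}
\begin{quote}\small
\textsc{Abstract}. Fix an odd prime $p$ and let $H_N$ be the small quantum group of $\mathfrak{sl}_N$ at a primitive $p$-th root of unity, with $p\nmid N$. We study the Lyubashenko representation associated with $H_N$ for a surface with one boundary circle. Given any finite product of cyclic subgroups of the mapping class group, we prove that this representation is injective on it for all large $N$. A similar statement holds for closed surfaces. It follows that, for each $C$, a single Hopf algebra detects all pseudo-Anosov classes whose mapping torus has volume at most $C$, in all genera at once. This is false for semisimple modular categories. The proofs combine combinatorial quantization with $p$-adic interpolation. Faithfulness on the whole group remains open.
\end{quote}

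\section{Introduction}

Let $\Sigma_g$ be the closed oriented surface of genus $g$ and let $\So$ be the complement of an open disk in it. A finite-dimensional factorizable ribbon Hopf algebra $H$ gives finite-dimensional projective representations of the mapping class groups $\MCG(\So)$ and $\MCG(\Sigma_g)$. They were discovered by Lyubashenko \cite{Lyu}. Faitg \cite{Fai} recovered them from the algebra $\cL_{g,0}(H)$ of combinatorial quantization \cite{AGS,AS,BR}, on which a mapping class acts by substituting words in holonomy matrices.

The basic question about these representations is whether they can be faithful. A positive answer in some genus $g\geq 3$ would show that the mapping class group is linear, which is a long-standing problem \cite[Question 1.1]{Mar}.

For a semisimple modular category the answer is negative, because Dehn twists act with finite order \cite{Vaf}. What survives is asymptotic faithfulness, proved by Andersen \cite{And} and by Freedman--Walker--Wang \cite{FWW}: a \emph{finite} set of mapping classes is mapped injectively, modulo the center, when the level is large. One also expects a pseudo-Anosov class to have infinite order at large level \cite{AMU}; see \cite{Det} for recent progress. In the non-semisimple case Dehn twists can have infinite order \cite{BCGP,DGGPR,MW}, so the obvious obstruction to faithfulness disappears.

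\medskip

In this paper we show that non-semisimple representations satisfy a much stronger form of asymptotic faithfulness, in which finite sets are replaced by families depending on several unbounded parameters. Say that a subset $X$ of a group is \emph{boundedly generated} if, for some elements $f_1,\ldots,f_\ell$,
\[ X\subset\left\{f_1^{n_1}\cdots f_\ell^{n_\ell}\;\middle|\; n_1,\ldots,n_\ell\in\mathbb{Z}\right\}. \]
Solvable subgroups of mapping class groups are examples, since they are finitely generated and virtually abelian \cite{BLM}. A more geometric example is the set of classes which move a given vertex of the pants graph by a bounded amount.

We fix an odd prime $p$ and a primitive $p$-th root of unity $\zeta$, and we let the rank grow. The letter $N$ always denotes an integer $\geq 2$ prime to $p$. Put
\[ H_N=u_\zeta(\mathfrak{sl}_N),\qquad H_{\leq M}=\bigotimes_{N\leq M}H_N. \]
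Let $\rho_N$ be the representation of $\MCG(\So)$ defined by $H_N$, and $\rho^{\mathrm{inv}}_{\leq M}$ the representation of $\MCG(\Sigma_g)$ defined by $H_{\leq M}$.

In section \ref{sectionIntegral} we construct two lattices in the representation of $\cL_{g,0}(H_N)$. On one of them, the rescaled holonomy matrices satisfy the relations of a Weyl algebra over $\Fp$. This gives an explicit criterion (Theorem \ref{criterion}): the holonomy of a loop $u$ is not scalar as soon as $N$ exceeds an integer $\deg_p(u)$, which is read from the Magnus expansion of $u$.

In section \ref{sectionInterpolation} we show that the action of $f_1^{n_1}\cdots f_\ell^{n_\ell}$ depends $p$-adic analytically on the exponents, on residue classes which do not depend on $N$. Since the ring of such analytic functions is Noetherian, $\deg_p$ is bounded along these families. The faithfulness statements are deduced in section \ref{sectionFaithful}, and their geometric consequences in section \ref{sectionVolume}.

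\smallskip

Our main results are the following.
\begin{itemize}
\item If $X\subset\MCG(\So)$ is boundedly generated, then for all large $N$ the representation $\rho_N$ is injective on $X$ and sends every non-trivial element of $X$ to an element of infinite order (Theorem \ref{thmBord}).
\item For closed surfaces, the analogous statement holds modulo the center, for $\rho^{\mathrm{inv}}_{\leq M}$ with $M$ large (Theorem \ref{thmClosed}).
\item The least displacement in the pants graph of a non-central element of the kernel tends to infinity with the rank. For each $C$, the kernels eventually contain no pseudo-Anosov class of volume at most $C$, and the threshold is independent of the genus (Theorem \ref{thmVolume}).
\end{itemize}

None of these statements can hold for a sequence of semisimple categories or of finite quotients. Indeed, let $a,b$ be two curves which fill the surface. Each such representation kills the Dehn twist powers $\tau_a^r$ and $\tau_b^r$ for some $r\geq 1$. It therefore kills the pseudo-Anosov class $\tau_a^r\tau_b^{-r}$, and the volumes of these classes are bounded independently of $r$.

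Several ingredients come from earlier work. Lattices and expansions in powers of $1-\zeta$ are familiar for semisimple theories \cite{GM}, and integrality for small quantum $\mathfrak{sl}_2$ is studied in \cite{DM}. Our rescaling of matrix coefficients is in the spirit of Drinfeld's duality \cite{Dri}. The interpolation of iterates is Skolem's method, in the form developed by Bell and Poonen \cite{Bel,Poo} and applied to groups in \cite{CX}. For closed surfaces we test curve operators on the vector of a handlebody, an idea from \cite{FWW}.

We do not prove that any single $\rho_N$ is faithful, and the method cannot do so as it stands. Mapping class groups are not boundedly generated \cite{FLM}, and $\deg_p$ is unbounded on iterated commutators. Our thresholds on $N$ are also not effective, because they come from the Noetherian property.

\medskip

\noindent\textbf{Notations.} Choose $\eta$ with $\eta^4=1-\zeta$, and put $\varpi=\eta^2$ and $\oo=\mathbb{Z}_p[\eta]$. This is a complete discrete valuation ring with residue field $\Fp$, in which $\val(\eta)=1$ and $\val(p)=4(p-1)$. We fix a field embedding of its fraction field into $\mathbb{C}$. All limits are $p$-adic.

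The identity matrix is $\II$ and the elementary matrices are $e_{jk}$. The coefficient of a matrix $U$ in row $j$ and column $k$ is $U^j_k$, and we write $U_1=U\otimes\II$, $U_2=\II\otimes U$. An $N\times N$ matrix of operators on $\cM$ is viewed as an operator on column vectors in $\cM^N$. The kernel of a projective representation is the set of elements acting by scalars.

\section{Preliminaries}

\subsection{The small quantum group of $\mathfrak{sl}_N$}

The Hopf algebra $H=H_N$ is generated by elements $E_i,F_i,K_i$ $(1\leq i<N)$, with $K_i^p=1$ and
\[ \Delta(K_i)=K_i\otimes K_i,\quad \Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad \Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i. \]
It is finite-dimensional. As $p$ is odd and prime to $N$, it is factorizable and ribbon (see \cite[Appendix]{Lyu}). We denote its counit by $\varepsilon$, its antipode by $S$, its universal $R$-matrix by $R$, and the flip of $R$ by $R'$.

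Let $V=\mathbb{C}^N$ be the standard module. On $V$, the element $E_i$ acts as $e_{i,i+1}$ and $F_i$ as $e_{i+1,i}$. The $K_i$ and the pivotal element $\mathsf{g}$ act diagonally by powers of $\zeta$, and the ribbon element acts as a power of $\zeta$. Moreover
\[ R_{VV}=\zeta^{-1/N}\Big(\II+(\zeta-1)\sum_j e_{jj}\otimes e_{jj}+(\zeta-\zeta^{-1})\sum_{j<k}e_{jk}\otimes e_{kj}\Big), \]
where $1/N$ is computed modulo $p$. Since $\zeta=1-\varpi^2$, we can write $R_{VV}=\II+\varpi^2r$ and $R'_{VV}=\II+\varpi^2r'$, where $r,r'$ have coefficients in $\oo$ and
\begin{equation}\label{casimir}
r+r'\equiv \frac{2}{N}\,\II-2\sum_{j,k}e_{jk}\otimes e_{kj}\pmod\eta.
\end{equation}
The identities $(S\otimes\mathrm{id})(R)=R^{-1}$ and $(\mathrm{id}\otimes S)(R^{-1})=R$ show that $R_{V^*V}$ and $R_{VV^*}^{-1}$ are partial transposes of $R_{VV}^{-1}$ and $R_{VV}$. Hence, with $R^{(+)}=R$ and $R^{(-)}=R'^{-1}$,
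\begin{equation}\label{Rsmall}
R^{(\pm)}_{VJ}\in\II+\varpi^2\Mat_{N^2}(\oo)\qquad\text{for } J=V,V^*.
\end{equation}

\subsection{The algebra $\cL_{g,0}(H)$ and the mapping class group}

We collect the facts we need from \cite[Sections 2--6]{Fai}. The group $\pi=\pi_1(\So)$, based on the boundary, is free on standard loops $a_1,b_1,\ldots,a_g,b_g$. We call these loops the \emph{generators}. The action of $\MCG(\So)$ on $\pi$ is faithful (see \cite{FM}).

The module $V$ provides invertible matrices $A(i),B(i)\in\Mat_N(\cL_{g,0}(H))$ for $1\leq i\leq g$. With $R=R_{VV}$, and with each of $U,U'$ standing for $A$ or $B$, they satisfy
\begin{equation}\label{relations}
\begin{aligned}
R\,U(i)_1\,R'\,U(i)_2&=U(i)_2\,R\,U(i)_1\,R',\\
R\,U(i)_1\,R^{-1}\,U'(j)_2&=U'(j)_2\,R\,U(i)_1\,R^{-1}\qquad(i<j),\\
R\,B(i)_1\,R'\,A(i)_2&=A(i)_2\,R\,B(i)_1\,R^{-1}.
\end{aligned}
\end{equation}
Let $\hol:\pi\to\mathrm{GL}_N(\cL_{g,0}(H))$ be the group morphism with $\hol(a_i)=A(i)$ and $\hol(b_i)=B(i)$.

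For a module $J$, let $T^J$ be the matrix of its coefficients in the algebra $H^*$, acting on $H^*$ by left multiplication. We put $T=T^V$. Its inverse is the transpose of $T^{V^*}$. There are invertible $N\times N$ matrices $L^{(\pm)},\widetilde L^{(\pm)}$ of operators on $H^*$ such that
\begin{equation}\label{exchange}
L^{(\pm)}_1T^J_2=T^J_2L^{(\pm)}_1R^{(\pm)}_{VJ},\qquad
R^{(\pm)}_{VJ}\widetilde L^{(\pm)}_1T^J_2=T^J_2\widetilde L^{(\pm)}_1,\qquad
L^{(\pm)}\varepsilon=\widetilde L^{(\pm)}\varepsilon=\II\,\varepsilon.
\end{equation}
The algebra $\cL_{g,0}(H)$ has a representation $\triangleright$ on $(H^*)^{\otimes g}$, which identifies it with the full matrix algebra. Write $(i)$ for the action on the $i$-th factor, and put $\Lambda_i=\prod_{j<i}L^{(-)}(j)\widetilde L^{(-)}(j)$. Then this representation is given by
\begin{equation}\label{alekseev}
A(i)\mapsto\Lambda_iL^{(+)}(i)L^{(-)}(i)^{-1}\Lambda_i^{-1},\qquad
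B(i)\mapsto\Lambda_iL^{(+)}(i)T(i)L^{(-)}(i)^{-1}\Lambda_i^{-1}.
\end{equation}

There is a group morphism $f\mapsto\widetilde f$ from $\MCG(\So)$ to the automorphisms of $\cL_{g,0}(H)$. It copies the action on $\pi$ up to powers of the ribbon element, so that
\begin{equation}\label{lift}
\widetilde f(\hol(w))=\zeta^{k}\hol(f(w))\qquad\text{for some } k=k(f,w)\in\mathbb{Z}.
\end{equation}
The automorphism $\widetilde f$ is conjugation by an element $\widehat f$, and $\rho_N(f)$ is the action of $\widehat f$ on $(H^*)^{\otimes g}$.

Finally, $\cL_{g,0}(H)$ is a right $H$-module-algebra, and $\hol(w)\cdot h=h'\hol(w)S(h'')$ in Sweedler's notation. The elements $\widehat f$ are invariant. Invariant elements preserve a subspace $\mathrm{Inv}\subset(H^*)^{\otimes g}$, which contains $\mathbf{1}=\varepsilon^{\otimes g}$. The action of the $\widehat f$ on $\mathrm{Inv}$ is a projective representation $\rho_N^{\mathrm{inv}}$ of $\MCG(\Sigma_g)$. Both $\rho_N$ and $\rho_N^{\mathrm{inv}}$ are equivalent to Lyubashenko's representations. All these constructions commute with tensor products of Hopf algebras, so
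\begin{equation}\label{product}
\rho^{\mathrm{inv}}_{\leq M}=\bigotimes_{N\leq M}\rho_N^{\mathrm{inv}},\qquad \ker\rho^{\mathrm{inv}}_{\leq M}=\bigcap_{N\leq M}\ker\rho_N^{\mathrm{inv}}.
\end{equation}

\section{Integral structures and non-triviality of the holonomy}\label{sectionIntegral}

\subsection{Two lattices in $(H^*)^{\otimes g}$}

For $\sigma\in\{1,\varpi\}$, let $\cF_\sigma$ be the $\oo$-subalgebra of $H^*$ generated by the coefficients of $(T^J-\II)/\sigma$, for $J=V,V^*$. Let $\cM_\sigma\subset(H^*)^{\otimes g}$ be the $\oo$-span of the tensors $\varphi_1\otimes\cdots\otimes\varphi_g$ with all $\varphi_i\in\cF_\sigma$. Thus $\mathbf{1}\in\cM_1\subset\cM_\varpi$. Let $H_\oo$ be the $\oo$-subalgebra of $H$ generated by the $K_i$, $\varpi E_i$ and $\varpi F_i$.

\begin{lemme}\label{finite}
The elements of $\cF_\varpi$ take values in $\oo$ on $H_\oo$. The $\oo$-modules $\cM_1$ and $\cM_\varpi$ are free of finite rank.
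\end{lemme}
\debutDemo
The coproduct of an element of $H_\oo$ is a sum of tensors of elements of $H_\oo$. Hence the linear forms which are $\oo$-valued on $H_\oo$ make up an $\oo$-subalgebra of $H^*$. Each $h\in H_\oo$ acts on $V$ and $V^*$ by matrices in $\varepsilon(h)\II+\varpi\Mat_N(\oo)$, so this subalgebra contains $\cF_\varpi$.

Since $H_\oo$ contains a basis of $H$, evaluation embeds $\cF_\varpi$ in $\oo^{\dim H}$. Thus $\cM_1$ and $\cM_\varpi$ are finitely generated. They have no torsion, so they are free.
\finDemo

Let $\mathbf{F}_g$ be the free group on $x_1,\ldots,x_g$, and define $\beta:\pi\to\mathbf{F}_g$ by $\beta(a_i)=1$ and $\beta(b_i)=x_i$. For $y\in\mathbf{F}_g$, let $T[y]$ be the matrix obtained by substituting $T(i)$ for $x_i$ in $y$.

\begin{proposition}\label{lattices}
Let $w\in\pi$.\\
1) The coefficients of $(\hol(w)-\II)/\varpi$ preserve $\cM_\varpi$.\\
2) The coefficients of $\hol(w)$ preserve $\cM_1$, and $\hol(w)\equiv T[\beta(w)]$ modulo $\varpi$ as operators on $\cM_1^N$.
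\end{proposition}
\debutDemo
Let $Z$ be one of $L^{(\pm)},\widetilde L^{(\pm)}$, and write $Z=\II+\varpi z$ and $T^J=\II+\sigma t$. By \eqref{Rsmall} and \eqref{exchange}, each coefficient of $Z_1T^J_2-T^J_2Z_1$ is $\varpi^2$ times an $\oo$-linear combination of coefficients of $T^J_2Z_1$. Dividing by $\varpi\sigma$, we see that each coefficient of $z_1t_2-t_2z_1$ is an $\oo$-linear combination of coefficients of $T^J_2Z_1$. The coefficients of $z$ kill $\varepsilon$. By induction on the length of a monomial in the coefficients of the matrices $t$, they preserve $\cF_\sigma$.

So $L^{(\pm)}(i)$ and $\widetilde L^{(\pm)}(i)$ are endomorphisms of $\cM_\sigma^N$ congruent to the identity modulo $\varpi$. By Lemma \ref{finite} they are automorphisms of $\cM_\sigma^N$. The matrices $T(i)$ are also automorphisms of $\cM_\sigma^N$, and they are congruent to the identity modulo $\varpi$ when $\sigma=\varpi$. Both claims now follow from \eqref{alekseev}.
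\finDemo

For a generator $x$, put $y(x)=(\hol(x)-\II)/\varpi$. Let $\bar y(x)$ be the induced matrix of operators on the non-zero $\Fp$-vector space $\overline{\cM}=\cM_\varpi/\eta\cM_\varpi$.

\begin{lemme}\label{weyl}
For each generator $x$ and each pair $j\neq k$, there is an operator $D\in\End(\overline{\cM})$ such that $[D,\bar y(x)^j_k]=\mathrm{id}$, while $[D,\bar y(x')^l_m]=0$ for all $(x',l,m)\neq(x,j,k)$.
\end{lemme}
\debutDemo
Expand \eqref{relations} modulo $\varpi^3$ and compare the terms of order $\varpi^2$. The first two lines show that the coefficients of $\bar y(x)$ and $\bar y(x')$ commute unless $\{x,x'\}=\{a_i,b_i\}$ for some $i$. The third line gives
\[ \bar y(a_i)_2\,\bar y(b_i)_1-\bar y(b_i)_1\,\bar y(a_i)_2=r+r' \bmod\eta. \]
By \eqref{casimir} this means
\[ \left[\bar y(a_i)^l_m,\bar y(b_i)^j_k\right]=\frac{2}{N}\delta_{jk}\delta_{lm}-2\delta_{jm}\delta_{kl}. \]
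We can therefore take $D=-\frac12\bar y(a_i)^k_j$ if $x=b_i$, and $D=\frac12\bar y(b_i)^k_j$ if $x=a_i$.
\finDemo

\subsection{A criterion in terms of the Magnus expansion}

The Magnus expansion sends each generator $x$ to $1+X_x$, where the $X_x$ are non-commuting variables. It embeds $\pi$ in the units of the ring of formal power series in these variables, over $\mathbb{Z}$ as well as over $\Fp$ (see \cite[Chap.~5]{MKS}). We write the expansion of $u\in\pi$ as
\[ 1+\sum_\mu c_\mu(u)X_\mu,\qquad c_\mu(u)\in\mathbb{Z}. \]
Here $\mu$ runs over the non-empty finite sequences of generators, and $|\mu|$ will denote the length of $\mu$.

\begin{definition}
Let $u\neq 1$. The minimum of $\val\left(\varpi^{|\mu|}c_\mu(u)\right)$ is attained by finitely many $\mu$. We denote the largest of their lengths by $\deg_p(u)$.
\end{definition}

\begin{exemple}
Let $u=a_1^n$ with $n\neq 0$. Its coefficients are the $\binom{n}{j}$. One finds $\deg_p(u)=1$ if $p\nmid n$ and $\deg_p(u)=p$ if $p\mid n$. So $\deg_p$ is bounded on this family, although the first non-constant term of the expansion modulo $p$ has unbounded degree.
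\end{exemple}

\begin{theoreme}\label{criterion}
Let $u\in\pi$ be non-trivial and let $d=\deg_p(u)$. If $N>d$, then the coefficient $\hol(u)^1_{d+1}$ is a non-zero operator on $\cM_\varpi$.
\end{theoreme}
\debutDemo
In the complete ring $\End_\oo(\cM_\varpi^N)$ we have
\[ \hol(u)-\II=\sum_\mu\varpi^{|\mu|}c_\mu(u)\,y(\mu_1)\cdots y(\mu_{|\mu|}). \]
Let $\nu$ be the minimal valuation of the scalars in this sum. Divide by $\eta^\nu$ and reduce modulo $\eta$. The result is $P(\bar y)$, where $P$ is a non-commutative polynomial over $\Fp$ of degree exactly $d$. It suffices to prove that $P(\bar y)^1_{d+1}\neq 0$.

Choose a sequence $\mu$ of length $d$ whose coefficient $c$ in $P$ is non-zero. For $1\leq j\leq d$, let $D_j$ be the operator of Lemma \ref{weyl} attached to $\bar y(\mu_j)^j_{j+1}$. The operator $P(\bar y)^1_{d+1}$ is a linear combination of products
\[ \bar y(\mu'_1)^{1}_{k_1}\,\bar y(\mu'_2)^{k_1}_{k_2}\cdots\bar y(\mu'_n)^{k_{n-1}}_{d+1},\qquad n\leq d. \]
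Apply the $d$ derivations $[D_j,\,\cdot\,]$ to such a product. We get zero unless $n=d$ and the factors are the $\bar y(\mu_j)^j_{j+1}$ in some order, and in that case we get the identity. As the indices form a path starting at $1$, the only possible order is $j=1,\ldots,d$. Hence
\[ \left[D_1,\left[D_2,\ldots\left[D_d,P(\bar y)^1_{d+1}\right]\ldots\right]\right]=c\cdot\mathrm{id}\neq 0. \]
\finDemo

\section{$p$-adic interpolation of the mapping class group action}\label{sectionInterpolation}

\subsection{Integral models}

We need the same argument for $\cL_{g,0}(H_N)$ and for the Magnus expansion, so we isolate their common features.

\begin{definition}
An integral model consists of a torsion-free $\oo$-algebra $\cA$, a group morphism $\hol:\pi\to\mathrm{GL}_n(\cA)$ for some $n$, and an action $f\mapsto\widetilde f$ of $\MCG(\So)$ on $\cA$ by $\oo$-algebra automorphisms, such that:\\
1) $\hol$ takes values in $\II+\eta\Mat_n(\cA)$,\\
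2) $\cA$ is generated by the coefficients of the matrices $(\hol(w)-\II)/\eta$, for $w\in\pi$,\\
3) relation \eqref{lift} holds.
\end{definition}

The \emph{quantum model} $\cA_N$ is the $\oo$-subalgebra of $\cL_{g,0}(H_N)$ generated by the coefficients in 2). It is stable under the automorphisms $\widetilde f$, by \eqref{lift} and because $\zeta\equiv 1 \bmod \eta$. It preserves $\cM_\varpi$ by Proposition \ref{lattices}.

The \emph{Magnus model} has $n=1$ and $\hol(x)=1+\eta Y_x$ for each generator $x$. Here $\cA$ is the subalgebra of the non-commutative power series ring $\oo\langle\!\langle Y_x\rangle\!\rangle$ generated by the elements in 2). The class $f$ acts by the substitution $Y_x\mapsto(\hol(f(x))-1)/\eta$.

\begin{lemme}\label{exponent}
There is an integer $s\geq 1$, depending only on $g$ and $p$, such that $(\widetilde f^{\,s}-\mathrm{id})(\cA)\subset p\cA$ for every integral model $\cA$ and every $f\in\MCG(\So)$.
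\end{lemme}
\debutDemo
Define $\pi^{(1)}=\pi$ and $\pi^{(j+1)}=[\pi,\pi^{(j)}]\,(\pi^{(j)})^p$. These are characteristic subgroups of finite index. Let $G_j$ be the group of matrices in $\mathrm{GL}_n(\cA)$ congruent to $\II$ modulo $\eta^j$. We have $[G_1,G_j]\subset G_{j+1}$, and $G_j^p\subset G_{j+1}$ since $\eta$ divides $p$. Hence $\hol(\pi^{(j)})\subset G_j$.

Put $e=\val(p)+1$, let $s_0$ be the order of $\mathrm{Aut}(\pi/\pi^{(e)})$, and let $s=ps_0$. For $w\in\pi$ we have $f^{s_0}(w)w^{-1}\in\pi^{(e)}$, so \eqref{lift} gives
\[ \widetilde f^{\,s_0}(\hol(w))\equiv\zeta^k\hol(w)\pmod{\eta^e} \]
for some $k$. Iterating $p$ times removes the factor $\zeta^k$. After division by $\eta$, we find that $\widetilde f^{\,s}$ fixes the generators of $\cA$ modulo $\eta^{e-1}\cA=p\cA$. As it is an algebra morphism, it is the identity modulo $p\cA$.
\finDemo

Let $\oo\langle z\rangle=\oo\langle z_1,\ldots,z_\ell\rangle$ be the ring of commutative power series whose coefficients tend to $0$. It is the $p$-adic completion of $\oo[z_1,\ldots,z_\ell]$, and so it is Noetherian. We call a function $\mathbb{Z}^\ell\to\oo$ \emph{analytic} if it is given by an element of $\oo\langle z\rangle$. By Strassmann's theorem, an analytic function of one variable with infinitely many zeros is identically zero.

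Fix $f_1,\ldots,f_\ell\in\MCG(\So)$ and residues $r_1,\ldots,r_\ell\in\{0,\ldots,s-1\}$. We call
\[ f_m=f_1^{r_1+sm_1}\cdots f_\ell^{r_\ell+sm_\ell},\qquad m\in\mathbb{Z}^\ell, \]
a \emph{basic family}. Every boundedly generated subset is covered by finitely many basic families.

\begin{proposition}\label{analytic}
Let $(f_m)$ be a basic family, $\cA$ an integral model, $\alpha\in\cA$, and $\lambda:\cA\to\oo$ an $\oo$-linear map. Then $m\mapsto\lambda(\widetilde f_m(\alpha))$ is analytic.
\end{proposition}
\debutDemo
Put $\delta_j=\widetilde f_j^{\,s}-\mathrm{id}$. By Lemma \ref{exponent}, $\delta_j^k(\cA)\subset p^k\cA$. For every integer $m_j$, positive or not, $\widetilde f_j^{\,sm_j}$ is therefore congruent to $\sum_{k<K}\binom{m_j}{k}\delta_j^k$ modulo $p^K\cA$. Letting $K$ tend to infinity, we obtain
\[ \lambda(\widetilde f_m(\alpha))=\sum_{k_1,\ldots,k_\ell\geq 0}\binom{m_1}{k_1}\cdots\binom{m_\ell}{k_\ell}\,\lambda\!\left(\widetilde f_1^{\,r_1}\delta_1^{k_1}\cdots\widetilde f_\ell^{\,r_\ell}\delta_\ell^{k_\ell}(\alpha)\right). \]
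The last factor is divisible by $p^{k_1+\cdots+k_\ell}$. Since $p$ is odd, $p^k/k!$ lies in $\mathbb{Z}_p$ and tends to $0$. The terms are thus polynomials in $m$ with coefficients in $\oo$, and their sum converges in $\oo\langle z\rangle$.
\finDemo

\subsection{A uniform bound for $\deg_p$}

\begin{proposition}\label{bounded}
Let $X\subset\MCG(\So)$ be boundedly generated. There is an integer $d$ such that $\deg_p\left(f(x)x^{-1}\right)\leq d$ for all $f\in X$ and all generators $x$ with $f(x)\neq x$.
\end{proposition}
\debutDemo
It suffices to treat one basic family $(f_m)$ and one generator $x$. Put $u_m=f_m(x)x^{-1}$. In the Magnus model, take $\alpha=\hol(x)$, and let $\lambda$ send a series $\xi$ to the coefficient of $Y_\mu$ in $\xi\hol(x)^{-1}$. Proposition \ref{analytic} gives elements $\Phi_\mu\in\oo\langle z\rangle$ with
\[ \Phi_\mu(m)=\eta^{|\mu|}c_\mu(u_m)\qquad(m\in\mathbb{Z}^\ell). \]
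The ideal generated by all the $\Phi_\mu$ is generated by those with $|\mu|\leq d$, for some $d$.

Suppose $u_m\neq 1$. Among the sequences of length at most $d$, choose $\mu_0$ with $\val\Phi_{\mu_0}(m)$ minimal. Every $\Phi_\mu(m)$ is then a multiple of $\Phi_{\mu_0}(m)$ in $\oo$. In particular $\Phi_{\mu_0}(m)\neq 0$. For $|\mu|>d$ we get
\[ \val\left(\varpi^{|\mu|}c_\mu(u_m)\right)=|\mu|+\val\Phi_\mu(m)>|\mu_0|+\val\Phi_{\mu_0}(m)=\val\left(\varpi^{|\mu_0|}c_{\mu_0}(u_m)\right). \]
Hence $\deg_p(u_m)\leq d$.
\finDemo

\section{Faithfulness on boundedly generated subsets}\label{sectionFaithful}

Inverses, finite unions and finite products of boundedly generated subsets are boundedly generated. In particular, if $X$ is boundedly generated, so is $X^{[s]}=\{f^s\mid f\in X\}$.

\subsection{The surface $\So$}

\begin{theoreme}\label{thmBord}
Let $g\geq 1$ and let $X\subset\MCG(\So)$ be boundedly generated. For all sufficiently large $N$:\\
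1) $\rho_N$ is injective on $X$.\\
2) $\rho_N(f)$ has infinite order for every $f\in X$ other than the identity.
\end{theoreme}
\debutDemo
Let $d$ be given by Proposition \ref{bounded} for $Y=X^{-1}X\cup X^{[s]}$, and let $N>d$. We claim that an element $f\in Y$ is trivial as soon as $\widetilde f(\alpha)$ and $\alpha$ have the same action on $\cM_\varpi$ for all $\alpha\in\cA_N$. Indeed, for such an $f$ and any generator $x$, relation \eqref{lift} shows that $\hol(f(x)x^{-1})$ acts on $\cM_\varpi^N$ as a scalar. If $f(x)\neq x$, this contradicts Theorem \ref{criterion}. So $f$ acts trivially on $\pi$, and the claim holds.

1) If $f\in X^{-1}X$ lies in $\ker\rho_N$, then $\widetilde f=\mathrm{id}$, and $f=1$ by the claim.

2) Suppose that $f\in X$ and that $\rho_N(f)$ has finite order $k$. Let $\lambda:\cA_N\to\oo$ be a matrix coefficient of the action on $\cM_\varpi$, and let $\alpha\in\cA_N$. The function $m\mapsto\lambda(\widetilde f^{\,sm}(\alpha)-\alpha)$ is analytic and vanishes on $k\mathbb{Z}$. It therefore vanishes at $m=1$. The claim gives $f^s=1$. Since $\MCG(\So)$ is torsion-free, $f=1$.
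\finDemo

\subsection{The closed surface $\Sigma_g$}

Let $g\geq 2$. Only invariant elements act on $\mathrm{Inv}$, so we replace the holonomy matrices by the Wilson loops
\[ W(w)=\tr\left(\mathsf{g}\hol(w)\right)\in\cA_N\qquad(w\in\pi). \]
They are invariant, because $S(h'')\,\mathsf{g}\,h'=\mathsf{g}\,S^{-1}(h'')h'=\varepsilon(h)\,\mathsf{g}$. Say that $f\in\MCG(\So)$ is \emph{$N$-invisible} if
\begin{equation}\label{invisible}
\widetilde k\widetilde f(W(w))\triangleright\mathbf{1}=\widetilde k(W(w))\triangleright\mathbf{1}\qquad\text{for all } k\in\MCG(\So),\ w\in\pi.
\end{equation}
If $\rho_N^{\mathrm{inv}}(f)$ is scalar, then $\widetilde f(W(w))-W(w)$ acts by zero on $\mathrm{Inv}$, and so does its conjugate by $\widehat k$. Thus $f$ is $N$-invisible.

\begin{lemme}\label{traces}
Let $N\geq 2d+3$, let $f$ be $N$-invisible, and let $f'$ be a conjugate of $f$. For every $a\in\ker\beta$, the Magnus expansion of $\beta f'(a)\in\mathbf{F}_g$ over $\Fp$ has no term in degrees $1,\ldots,d$.
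\end{lemme}
\debutDemo
Put $u=\beta f'(a)$, and write $X_i$ for the Magnus variable of $x_i$. Suppose that the lowest non-constant homogeneous term $P$ of the expansion of $u$ has degree $n\leq d$. Choose a monomial $X_{i_1}\cdots X_{i_n}$ with coefficient $c\neq 0$ in $P$. Extend its indices to the sequence
\[ (i_1,\ldots,i_q)=(i_1,\ldots,i_n,1,\underbrace{2,\ldots,2}_{n+1},1),\qquad q=2n+3\leq N. \]
Let $\mathcal{R}=\Fp[t_1,\ldots,t_q]/(t_1^2,\ldots,t_q^2)$. Put $\epsilon_j=e_{j,j+1}$ for $j<q$, and $\epsilon_q=e_{q,1}$. Define a group morphism
\[ \theta:\mathbf{F}_g\to\mathrm{GL}_N(\mathcal{R}),\qquad\theta(x_i)=\prod_{j\,:\,i_j=i}(\II+t_j\epsilon_j). \]

We first show that
\begin{equation}\label{equalTraces}
\tr\theta(\beta f'(w))=\tr\theta(\beta(w))\qquad\text{for all } w\in\pi.
\end{equation}
Choose $h_j\in H$ acting on $V$ as $\epsilon_j$, namely $h_j=E_j$ for $j<q$ and $h_q=[F_{q-1},[\ldots,[F_2,F_1]\ldots]]$. Let $h_j(i_j)\in H^{\otimes g}$ be $h_j$ placed in the factor $i_j$. Evaluation on $\prod_j\left(1+t_jh_j(i_j)\right)$, followed by reduction modulo $\eta$, is an $\oo$-linear map $\chi:\cM_1\to\mathcal{R}$.

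Consider any tensor product of copies of $V$ and $V^*$, reduced modulo $\eta$. On it, the $K_i$ act trivially and the $E_i,F_i$ act as the Chevalley generators of $\mathfrak{sl}_N(\Fp)$. Since $t_j^2=0$, the element $1+t_jh_j$ acts there as the group element $\II+t_j\epsilon_j$. Consequently $\chi$ is multiplicative, and $\chi(T[y])=\theta(y)$ for $y\in\mathbf{F}_g$. By Proposition \ref{lattices} and the congruence $\mathsf{g}\equiv\II \bmod\eta$,
\[ \chi(W(w)\triangleright\mathbf{1})=\tr\theta(\beta(w)). \]
Write $f'=kfk^{-1}$. Applying $\chi$ to \eqref{invisible} and using \eqref{lift}, we get $\tr\theta(\beta kf(w))=\tr\theta(\beta k(w))$ for all $w$. This is \eqref{equalTraces}.

Now let $y\in\mathbf{F}_g$, and choose $w$ with $\beta f'(w)=y$. We have $\beta(aw)=\beta(w)$, so \eqref{equalTraces} for $aw$ and for $w$ gives $\tr\theta(uy)=\tr\theta(y)$. By linearity,
\begin{equation}\label{zeroTrace}
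\tr\theta\left((u-1)(x_1-1)(x_2-1)^{n+1}(x_1-1)\right)=0.
\end{equation}

Let us compute this trace directly. The linear part of $\theta(x_i)-\II$ is $Z_i=\sum_{j:i_j=i}t_j\epsilon_j$, and products of more than $q$ variables vanish in $\mathcal{R}$. So the left side of \eqref{zeroTrace} is $\tr Q(Z_1,\ldots,Z_g)$, where $Q=P\,X_1X_2^{n+1}X_1$. A product of the $\epsilon_j$, each used once, has trace $1$ if its factors are in cyclic order and trace $0$ otherwise. Hence $\tr Q(Z)$ is $t_1\cdots t_q$ times the sum, over the $q$ rotations of $(i_1,\ldots,i_q)$, of the corresponding coefficients of $Q$.

Every monomial of $Q$ ends with $X_1X_2^{n+1}X_1$. In our cyclic sequence, $n+1$ consecutive indices equal to $2$ occur in only one place. So only the trivial rotation contributes, and the trace is $c\,t_1\cdots t_q\neq 0$. This contradicts \eqref{zeroTrace}.
\finDemo

\begin{lemme}\label{central}
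If $f$ is $N$-invisible for all $N$, then its image in $\MCG(\Sigma_g)$ is central.
\end{lemme}
\debutDemo
The morphism $\beta$ is induced by the inclusion of $\Sigma_g$ as the boundary of a handlebody in which the curves $a_i$ bound disks. By Lemma \ref{traces}, every conjugate of $f$ maps $\ker\beta$ into itself. By Dehn's lemma it sends the $a_i$ to meridians, that is, to curves bounding disks, and so it extends over the handlebody. The image of $f$ thus lies in the largest normal subgroup $G$ of $\MCG(\Sigma_g)$ contained in the handlebody group.

Suppose that $G$ is not central. Then it contains a pseudo-Anosov class \cite{Lon}. The attracting lamination of a pseudo-Anosov element of $G$ is a limit of meridians in Thurston's sphere of projective measured laminations. These attracting laminations form a non-empty $\MCG(\Sigma_g)$-invariant set, which is dense because the action on the sphere is minimal. But the meridians are not dense \cite{Mas,Ker}. Hence $G$ is central.
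\finDemo

\begin{theoreme}\label{thmClosed}
Let $g\geq 2$ and let $X\subset\MCG(\Sigma_g)$ be boundedly generated. For all sufficiently large $M$:\\
1) Two elements of $X$ with the same image under $\rho^{\mathrm{inv}}_{\leq M}$ differ by a central element. In particular, $\rho^{\mathrm{inv}}_{\leq M}$ is injective on $X$ if $g\geq 3$.\\
2) Every element of $X$ of infinite order has an image of infinite order.
\end{theoreme}
\debutDemo
Lift $X$ to a boundedly generated subset of $\MCG(\So)$, still denoted by $X$. Cover $Y=X^{-1}X\cup X^{[s]}$ by finitely many basic families. For $N$, $k\in\MCG(\So)$, $w\in\pi$ and a tensor $h$ of $g$ elements of $(H_N)_\oo$, put
\[ \Phi_{N,k,w,h}(f)=\left(\widetilde k\big(\widetilde f(W(w))-W(w)\big)\triangleright\mathbf{1}\right)(h). \]
The tensors $h$ span $H_N^{\otimes g}$, so $f$ is $N$-invisible exactly when these numbers vanish for all $k,w,h$.

By Lemma \ref{finite} and Proposition \ref{lattices}, the form $\alpha\mapsto(\widetilde k(\alpha)\triangleright\mathbf{1})(h)$ is $\oo$-valued on $\cA_N$. On a basic family, each $\Phi_{N,k,w,h}$ is therefore analytic. Here it is essential that $s$ does not depend on $N$: all these functions, for all $N$, are given by elements of the same ring $\oo\langle z\rangle$. The ideal they generate is generated by finitely many of them. So there is an integer $M_0$ such that an element of $Y$ which is $N$-invisible for all $N\leq M_0$ is $N$-invisible for all $N$. By Lemma \ref{central}, its image in $\MCG(\Sigma_g)$ is then central. Let $M\geq M_0$.

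1) This follows from \eqref{product}, applied to the elements of $X^{-1}X$. The center is trivial for $g\geq 3$.

2) Suppose that $f\in X$ and that $\rho^{\mathrm{inv}}_{\leq M}(f)$ has finite order. For $N\leq M$, the analytic functions $m\mapsto\Phi_{N,k,w,h}(f^{sm})$ have infinitely many zeros, so they vanish at $m=1$. Hence the image of $f^s$ in $\MCG(\Sigma_g)$ is central. The center is finite, so the image of $f$ has finite order.
\finDemo

\section{The pants graph and hyperbolic volume}\label{sectionVolume}

The vertices of the pants graph of a surface are its pants decompositions, and the edges are the elementary moves. The volume of a pseudo-Anosov class is the hyperbolic volume of the interior of its mapping torus. On $\So$, a class is called pseudo-Anosov if it becomes so when the boundary is collapsed to a puncture.

We use two classical results. First, the pants graph is equivariantly quasi-isometric to Teichm\"uller space with the Weil--Petersson metric, and volume is comparable to Weil--Petersson translation distance (Brock \cite{Bro1,Bro2}). So on a fixed surface, a pseudo-Anosov class of volume at most $C$ moves some vertex by a distance bounded in terms of $C$. Second, the orientable hyperbolic $3$-manifolds of volume at most $C$ are obtained by Dehn filling from finitely many manifolds (J{\o}rgensen--Thurston \cite[Chap.~5]{Thu}). So the dimension of their first homology over $\Fp$ is bounded in terms of $C$.

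\begin{lemme}\label{pants}
Let $\Sigma$ be $\So$ with $g\geq 1$, or $\Sigma_g$ with $g\geq 2$, and let $n\geq 0$ be an integer. There is a boundedly generated subset of $\MCG(\Sigma)$ which contains a conjugate of every class moving some vertex of the pants graph by at most $n$.
\end{lemme}
\debutDemo
There are finitely many orbits of vertices and of edges. Let $P_1,\ldots,P_t$ represent the orbits of vertices, with stabilizers $G_1,\ldots,G_t$. The Dehn twists about the curves of $P_i$ and about the boundary generate an abelian subgroup of finite index in $G_i$. So each $G_i$ is boundedly generated.

Choose a finite set $E\ni 1$ of mapping classes such that every neighbor of any $P_i$ has the form $\gamma eP_j$ with $\gamma\in G_i$ and $e\in E$. The set $X_0=\bigcup_iG_iE$ is boundedly generated. A class which moves some vertex by at most $n$ is conjugate to a class $f$ which moves some $P_i$ by at most $n$. Following a path from $P_i$ to $fP_i$, we write $f$ as a product of $n+1$ elements of $X_0$.
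\finDemo

\begin{theoreme}\label{thmVolume}
1) Fix $g$ and $n$. For all large $N$, every non-trivial element of $\ker\rho_N$ moves every vertex of the pants graph of $\So$ by more than $n$. If $g\geq 2$, the same holds on $\Sigma_g$ for the non-central elements of $\ker\rho^{\mathrm{inv}}_{\leq N}$.\\
2) For each $C>0$ there is an integer $N_0$, depending only on $C$ and $p$, with the following property. If $N\geq N_0$, then no pseudo-Anosov class of volume at most $C$ lies in $\ker\rho_N$, for any $g\geq 1$, or in $\ker\rho^{\mathrm{inv}}_{\leq N}$, for any $g\geq 2$.
\end{theoreme}
\debutDemo
1) Kernels are normal subgroups. So it suffices to apply Theorems \ref{thmBord} and \ref{thmClosed} to the subset given by Lemma \ref{pants}, which contains the identity.

2) For a fixed genus, the statement follows from 1) and Brock's theorems. It remains to bound, in terms of $C$, the genus of a pseudo-Anosov class $f$ of volume at most $C$ which lies in one of the kernels.

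Suppose that $f\in\ker\rho_N$. If $f$ acted non-trivially on $H_1(\So;\Fp)$, then for some generator $x$ the element $u=f(x)x^{-1}$ would have a Magnus coefficient of degree one prime to $p$. We would then have $\deg_p(u)=1<N$. This contradicts Theorem \ref{criterion}, since $\hol(u)$ is scalar by \eqref{lift}. So $f$ acts trivially on $H_1(\So;\Fp)$.

Suppose now that $f\in\ker\rho^{\mathrm{inv}}_{\leq N}$ with $N\geq 6$. One of $5$ and $6$ is prime to $p$, so Lemma \ref{traces} applies with $d=1$ to a lift of $f$. It shows that all conjugates of $f$ preserve the Lagrangian subspace of $H_1(\Sigma_g;\Fp)$ spanned by the $a_i$. The mapping class group acts transitively on Lagrangian subspaces, so $f$ preserves each of them. Every line is an intersection of Lagrangian subspaces. Hence $f$ acts as a scalar, and this scalar is $\pm 1$ because $f$ is symplectic.

In both cases $f^2$ acts trivially on homology modulo $p$. Its mapping torus has volume at most $2C$ and first homology of dimension $2g+1$ over $\Fp$. By the J{\o}rgensen--Thurston theorem, $g$ is bounded in terms of $C$.
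\finDemo

\end{document}
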